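\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\KM}{K^{\mathrm{M}}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Operations in Milnor $K$-theory via leading coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Vial's theorem that every operation on the
mod $p$ Milnor $K$-theory of fields is a combination of divided powers.
One argument covers all base fields, all primes and all positive degrees.
It consists of taking leading coefficients of rational functions and of an
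induction on the number of symbols. Milnor's exact sequence is not used.
\end{abstract}

\section*{Introduction}

Fix a field $k_0$ and a prime $p$, which may be the characteristic of
$k_0$. An \emph{operation} $\KM_i/p\to\KM_*/p$ over $k_0$ is a family of
maps $\KM_i(F)/p\to\KM_*(F)/p$, one for each extension $F$ of $k_0$,
commuting with all $k_0$-embeddings of fields. The maps need not be
additive. The basic examples are the divided powers. If
$x=s_1+\dots+s_l$ is a sum of symbols of degree $i\geq1$, one would like
to set
\[
  \gamma_n(x)=\sum_{r_1<\dots<r_n}s_{r_1}\cdots s_{r_n}.
\]
This gives $\gamma_0(x)=1$ and $\gamma_1(x)=x$, but for $n\geq2$ the
result can depend on the chosen symbols. Kahn \cite{Kahn}, building on
Revoy \cite{Revoy}, showed that it does not when $p$ is odd and $i$ is
even, or when $p=2$, $i\geq 2$ and $-1$ is a square. Divided powers also
appear in a letter from Rost to Serre \cite{GMS}. Vial \cite{Vial} found
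that for $p=2$ a multiple $y\gamma_n$ can be well defined even when
$\gamma_n$ is not, and he classified all operations.
\medskip

We reprove his two main theorems, in the following form.

\begin{maintheorem}[$p$ odd]\label{odd}
Over any field $k_0$, the operations $\KM_i/p\to\KM_*/p$ are:
\begin{itemize}
\item for $i=0$, the functions $\F_p\to\KM_*(k_0)/p$;
\item for $i$ odd, the sums $y_0\gamma_0+y_1\gamma_1$ with
  $y_0,y_1\in\KM_*(k_0)/p$;
\item for $i\geq2$ even, the sums $\sum_{n\geq0}y_n\gamma_n$ with
  $y_n\in\KM_*(k_0)/p$.
\end{itemize}
The coefficients $y_n$ are uniquely determined by the operation.
\end{maintheorem}

\begin{maintheorem}[$p=2$]\label{two}
Over any field $k_0$, the operations $\KM_i/2\to\KM_*/2$ are:
\begin{itemize}
\item for $i=0$, the functions $\F_2\to\KM_*(k_0)/2$;
\item for $i=1$, the sums $y_0\gamma_0+y_1\gamma_1$ with
  $y_0,y_1\in\KM_*(k_0)/2$;
\item for $i\geq2$, the sums $\sum_{n\geq0}y_n\gamma_n$ with
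  $y_0,y_1\in\KM_*(k_0)/2$ and $y_n\in\Ker(\tau_i)$ for $n\geq2$, where
  $\tau_i$ is multiplication by $\{-1\}^{i-1}$ on $\KM_*(k_0)/2$.
\end{itemize}
The coefficients $y_n$ are uniquely determined by the operation.
\end{maintheorem}

The sums may be infinite, since only finitely many terms are non-zero on
any given element. We shall see that the finite sums are exactly the
operations of bounded degree. These form the direct sums displayed in
\cite[Theorems 1 and 2]{Vial}, where boundedness is implicit; see
\cite[Section 10]{Garrel} and \cite[Introduction]{Wittich}.
\medskip

Vial's proof begins with the operations on $(\KM_1/p)^m$, following a
theorem of Serre in Galois cohomology \cite[Theorem 16.4]{GMS}. He locates
the residues of the value at the generic element and then applies Milnor's
exact sequence for $k_0(t)$. Two combinatorial lemmas lead from there to
$\KM_i/p$, and further arguments treat the case where $i$ and $p$ are odd
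and the case $p=2$. Two other proofs have appeared since. Garrel
\cite[Section 10]{Garrel} derives the case $p=2$, in characteristic not
$2$, from his classification of the invariants of the powers $I^n$ of the
fundamental ideal; this uses the Milnor conjectures and Serre's theorem on
invariants of Pfister forms. Wittich \cite{Wittich} carries Garrel's
shifting operators over to Milnor--Witt $K$-theory and homotopy modules,
and recovers Vial's results over perfect fields of characteristic not $2$.
Totaro \cite{Totaro} extends the classification to \'etale motivic
cohomology in characteristic $p$.
\medskip

The proof given here rests on two observations. The first is easiest to
see for an operation $\varphi$ on $\KM_1/p$. Write $\varphi(\{t\})$ in
terms of classes $\{f\}$ with $f\in k_0(t)^\times$. Substitute $aX^p$ for
$t$, and take leading coefficients with respect to $X$. Since
$\{aX^p\}=\{a\}$, this turns $\varphi(\{t\})$ into $\varphi(\{a\})$. It
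also turns $\{f\}$ into $\{c\}+(\deg f)\{a\}$, where $c$ is the leading
coefficient of $f$. So $\varphi(\{a\})=y_0+y_1\{a\}$, and no ramification
has to be studied. The same computation works in several variables.

The second observation is that an operation which vanishes on sums of
fewer than $n$ symbols must send $s_1+\dots+s_n$ to $y\,s_1\cdots s_n$
for some constant $y$, and that $y$ then satisfies precisely the
conditions under which $y\gamma_n$ exists. One subtracts $y\gamma_n$ and
continues. This replaces the combinatorial lemmas and the separate cases.

Several ingredients are borrowed. The substitution $t\mapsto aX^p$, the
cancellation lemma \ref{cancel}, and the two tests that we apply to $y$
(exchanging two symbols, and merging two symbols) all occur in
\cite[Section 3]{Vial}. The leading coefficient map is an iterate of
Milnor's specialization \cite{Milnor}. Generating series are the usual way
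to construct operations like $\gamma_n$, and they are used in
\cite{Garrel}, whose induction by shifting is also a relative of our
induction. What we believe to be new is the use of the leading coefficient
map to compute the operation outright, and the resulting uniform proof. It
needs the target to be generated by symbols, and we do not revisit the
extensions to smooth schemes and to cycle modules in
\cite[Sections 4 and 5]{Vial}.
\medskip

Section 1 collects the facts about Milnor $K$-theory that we need.
Section 2 constructs the divided powers. Section 3 proves Theorems
\ref{odd} and \ref{two} and ends with a remark on other coefficients.

\section{Basic facts}

For a field $F$, the graded ring $\KM_*(F)$ is the tensor algebra of the
abelian group $F^\times$ modulo the ideal generated by the elements
$a\otimes(1-a)$, $a\neq0,1$. From now on we abbreviate
\[
  K_*(F)=\KM_*(F)/p .
\]
A \emph{symbol} of degree $i$ is a product
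$\{a_1,\dots,a_i\}=\{a_1\}\cdots\{a_i\}$. For $i\geq1$ the negative of a
symbol is a symbol, so every element of $K_i(F)$ is a sum of symbols. Put
$\eps=\{-1\}$, with the convention $\eps^0=1$. As $2\eps=0$, we have
$\eps=0$ for odd $p$.

We quote two standard facts from \cite[Lemmas 1.1, 1.2 and 2.1]{Milnor};
see also \cite[Section 7.1]{GS}. First, for all $a,b\in F^\times$,
\begin{equation}\label{rel}
  \{a,b\}=-\{b,a\},\qquad \{a,-a\}=0,\qquad \{a,a\}=\eps\{a\}.
\end{equation}
In particular $K_*(F)$ is graded commutative and $\eps$ is central. If
$u$ is a symbol of degree $i-1$ (with $u=1$ when $i=1$), then \eqref{rel}
gives
\begin{equation}\label{overlap}
  u\{b\}\cdot u\{c\}=\pm\,\eps^{i-1}\,u\,\{b,c\}.
\end{equation}
Second, the residue at $t=0$ is an additive map
$\partial\colon K_{n+1}(F(t))\to K_n(F)$ such that
$\partial(\{t\}\,y)=y$ for all $y\in K_n(F)$.
\medskip

Now let $F(X)=F(X_1,\dots,X_m)$ be a rational function field, and order
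the monomials $X^e=X_1^{e_1}\cdots X_m^{e_m}$ lexicographically. The
leading term of a product of polynomials is the product of their leading
terms. Hence every $f\in F(X)^\times$ has a well-defined \emph{leading
term} $cX^e$, with $c\in F^\times$ and $e\in\Z^m$. We call $c$ its
\emph{leading coefficient}.

\begin{lemma}\label{lead}
There is a ring homomorphism $\lambda\colon K_*(F(X))\to K_*(F)$ with
$\lambda\{f\}=\{c\}$, where $c$ is the leading coefficient of $f$. It is a
left inverse of the natural map $K_*(F)\to K_*(F(X))$.
\end{lemma}

\begin{proof}
The leading coefficient is multiplicative and is the identity on
$F^\times$, so only the Steinberg relation needs checking. Suppose that
$f+g=1$. Write $f=P/R$ and $g=Q/R$, where $P,Q,R$ are polynomials with
leading coefficients $c,d,1$. Then $P+Q=R$. If $P$ and $Q$ have different
leading monomials, then $c=1$ or $d=1$. Otherwise $c+d$ is $0$ or $1$. In
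every case $\{c,d\}=0$.
\end{proof}

\section{Divided powers}

Fix $i\geq1$. The possible coefficients of the higher divided powers form
the graded ideal
\[
  A_i=\bigl\{\,y\in K_*(k_0)\ :\ y\,\eps^{i-1}=0
  \ \text{ and }\ y=(-1)^iy\,\bigr\}.
\]

\begin{definition}
Let $n\geq0$. An element $y\in K_*(k_0)$ is \emph{$n$-admissible} if
$n\leq1$ or $y\in A_i$.
\end{definition}

\begin{proposition}\label{exist}
If $y$ is $n$-admissible, there is an operation
$y\gamma_n\colon K_i\to K_*$ over $k_0$ such that
\[
  (y\gamma_n)(s_1+\dots+s_l)=y\sum_{r_1<\dots<r_n}s_{r_1}\cdots s_{r_n}
\]
for every extension $F/k_0$ and all symbols $s_1,\dots,s_l\in K_i(F)$.
\end{proposition}

\begin{proof}
For $n\leq1$ this is clear, so let $y\in A_i$. Let $I\subseteq K_*(F)$ be
the ideal generated by the central elements $\eps^{i-1}$ and $1-(-1)^i$.
Then $yI=0$. The subring $S$ of $K_*(F)/I$ generated by the image of
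$K_i(F)$ is commutative, because $xx'=(-1)^ix'x$ for $x,x'\in K_i(F)$.
Consider the map to an abelian group
\[
  (F^\times)^i\longrightarrow 1+T\,S[[T]],\qquad
  (a_1,\dots,a_i)\longmapsto 1+\{a_1,\dots,a_i\}\,T .
\]
If two symbols $s,s'$ agree in all slots but one, then $ss'\in I$ by
\eqref{overlap}, so that
\[
  (1+sT)(1+s'T)=1+(s+s')T .
\]
The map is therefore multiplicative in each variable, and defines a
homomorphism on $(F^\times)^{\otimes i}$. The kernel of
$(F^\times)^{\otimes i}\to K_i(F)$ is generated by pure tensors, namely
the Steinberg tensors and those with a $p$-th power entry. Their symbols
vanish, so they are sent to $1$. We obtain a homomorphism
\[
  K_i(F)\longrightarrow 1+T\,S[[T]],\qquad
  s_1+\dots+s_l\longmapsto\prod_r(1+s_rT).
\]
Its coefficient of $T^n$ shows that
$\sum_{r_1<\dots<r_n}s_{r_1}\cdots s_{r_n}$ depends, modulo $I$, only on
$s_1+\dots+s_l$. Multiplying by $y$ gives a well-defined map, and the
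formula shows that it commutes with $k_0$-embeddings.
\end{proof}

\section{Operations on the Milnor $K$-theory of fields}

The residue map enters only through the following lemma.

\begin{lemma}\label{cancel}
Let $y\in K_*(k_0)$. If $y\,\{t_1,\dots,t_m\}=0$ in
$K_*(k_0(t_1,\dots,t_m))$, where the $t_j$ are independent
indeterminates, then $y=0$.
\end{lemma}

\begin{proof}
We may assume that $y$ is homogeneous. Applying the residues at
$t_m=0,\dots,t_1=0$ in turn takes $y\,\{t_1,\dots,t_m\}$ to $\pm y$.
\end{proof}

\subsection{Operations on products of copies of $\KM_1/p$}

An operation $\psi\colon(K_1)^m\to K_*$ over $k_0$ is again a family of
maps commuting with $k_0$-embeddings. For
$a=(a_1,\dots,a_m)\in(F^\times)^m$ we write $\psi(a)$ for
$\psi(\{a_1\},\dots,\{a_m\})$. The next statement is a form of
\cite[Theorem 3.4]{Vial}.

\begin{proposition}\label{key}
Let $\psi\colon(K_1)^m\to K_*$ be an operation over $k_0$ such that
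$\psi(a)=0$ whenever some $a_j$ equals $1$. Then there is an element
$y\in K_*(k_0)$ such that $\psi(a)=y\,\{a_1,\dots,a_m\}$ for all $F/k_0$
and all $a\in(F^\times)^m$.
\end{proposition}

\begin{proof}
Let $k_0(t)=k_0(t_1,\dots,t_m)$. Express $\psi(t)\in K_*(k_0(t))$, once
and for all, as an integral combination of products of classes $\{f\}$
with $f\in k_0(t)^\times$.

Let $F/k_0$ and $a\in(F^\times)^m$ be arbitrary. The elements $a_jX_j^p$
of $F(X)$ are algebraically independent over $k_0$, so there is a
$k_0$-embedding
\[
  \iota\colon k_0(t)\longrightarrow F(X),\qquad t_j\longmapsto a_jX_j^p .
\]
We have $\{a_jX_j^p\}=\{a_j\}$ in $K_1(F(X))$. By Lemma \ref{lead}, and
because $\psi$ commutes with the inclusion $F\subset F(X)$ and with
$\iota$,
\begin{equation}\label{main}
  \psi(a)=\lambda\,\psi(a_1X_1^p,\dots,a_mX_m^p)
         =\lambda\,\iota_*\,\psi(t).
\end{equation}
If $f\in k_0(t)^\times$ has leading term $c\,t^e$, then $\iota(f)$ has
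leading term $c\,a^eX^{pe}$, since $e\mapsto pe$ is strictly increasing.
Thus the ring homomorphism $\lambda\,\iota_*$ is given by
\[
  \{f\}\longmapsto\{c\}+e_1\{a_1\}+\dots+e_m\{a_m\},
\]
where $c\in k_0^\times$ and $e\in\Z^m$ depend only on $f$. Substitute this
into the chosen expression for $\psi(t)$ and expand, using \eqref{rel} to
order the factors and to remove repeated factors $\{a_j\}$. The result is
\[
  \psi(a)=\sum_{J\subseteq\{1,\dots,m\}}y_J\prod_{j\in J}\{a_j\},
\]
with coefficients $y_J\in K_*(k_0)$ that do not depend on $F$ or $a$.

Replacing $a_1$ by $1$ shows that the terms with $1\notin J$ add up to
zero, for all $F$ and $a$. We may therefore delete them. After doing the
same for $a_2,\dots,a_m$, only the term with $J=\{1,\dots,m\}$ is left.
\end{proof}

\subsection{Operations on $\KM_i/p$}

\begin{theorem}\label{all}
Let $i\geq1$. Every operation $\varphi\colon K_i\to K_*$ over $k_0$ can be
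written in a unique way as $\varphi=\sum_{n\geq0}y_n\gamma_n$, with each
$y_n$ an $n$-admissible element of $K_*(k_0)$. Conversely, every such sum
is an operation.
\end{theorem}

\begin{proof}
Let $V_n$ be the group of operations that vanish, over every $F/k_0$, on
all sums of fewer than $n$ symbols. The empty sum is allowed, and $V_0$ is
the group of all operations. If $y$ is $n$-admissible, then
$y\gamma_n\in V_n$, and
\[
  (y\gamma_n)(s_1+\dots+s_n)=y\,s_1\cdots s_n .
\]
So a sum $\sum y_n\gamma_n$ is finite on each element, and is an
operation. If $y_n$ is its first non-zero coefficient, then its value on a
sum of $n$ symbols with independent indeterminate entries is
$y_n s_1\cdots s_n$, which is non-zero by Lemma \ref{cancel}. This proves
uniqueness. Existence follows from the next claim.
\medskip

\emph{Claim. If $\varphi\in V_n$, then $\varphi-y\gamma_n\in V_{n+1}$ for
some $n$-admissible $y$.}
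\medskip

For $n=0$, take $y=\varphi(0)\in K_*(k_0)$. For $n\geq1$, regard
$\varphi(s_1+\dots+s_n)$ as a function of the $ni$ entries of the symbols
$s_r$. It is an operation on $(K_1)^{ni}$. It vanishes when an entry is
$1$, because one of the symbols is then zero. By Proposition \ref{key},
there is a $y\in K_*(k_0)$ with
\begin{equation}\label{top}
  \varphi(s_1+\dots+s_n)=y\,s_1\cdots s_n
\end{equation}
for all symbols $s_r$ over all extensions of $k_0$. It remains to see that
$y\in A_i$ when $n\geq2$.

Exchanging $s_1$ and $s_2$ leaves the left side of \eqref{top} unchanged
and multiplies the right side by $(-1)^i$. Taking indeterminate entries,
we get $y=(-1)^iy$ from Lemma \ref{cancel}.

Next take $s_1=u\{b\}$ and $s_2=u\{c\}$, with $u$ a symbol of degree
$i-1$. Then $s_1+s_2=u\{bc\}$ is a single symbol, so the left side of
\eqref{top} is zero. By \eqref{overlap},
\[
  y\,\eps^{i-1}\,u\,\{b,c\}\,s_3\cdots s_n=0 .
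\]
Taking $b$, $c$ and the entries of $u,s_3,\dots,s_n$ to be independent
indeterminates, we get $y\,\eps^{i-1}=0$ from Lemma \ref{cancel}. This
proves the claim.
\medskip

Starting from any operation $\varphi\in V_0$, the claim yields
successively $y_0,y_1,\dots$ such that
$\varphi-\sum_{n\leq l}y_n\gamma_n\in V_{l+1}$ for every $l$. On a sum of
$l$ symbols this difference vanishes, as does every $y_n\gamma_n$ with
$n>l$. Hence $\varphi=\sum_{n\geq 0}y_n\gamma_n$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{odd} and \ref{two}]
The functor $K_0$ is constant with value $\F_p$. An operation on it is
therefore determined by its values over $k_0$, which are arbitrary. For
$i\geq1$ we apply Theorem \ref{all} and read off $A_i$:
\begin{itemize}
\item if $p$ and $i$ are odd, the condition $y=-y$ gives $A_i=0$;
\item if $p$ is odd and $i$ is even, then $\eps=0$ and $A_i=K_*(k_0)$;
\item if $p=2$, then $A_i=\Ker(\tau_i)$, which is zero for $i=1$.
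\qedhere
\end{itemize}
\end{proof}

The correspondence $(y_n)\mapsto\sum y_n\gamma_n$ is visibly
$K_*(k_0)$-linear, and it also keeps track of degrees. Indeed, the
component of $\sum y_n\gamma_n$ in degree $j$ is
$\sum y_n^{(j-ni)}\gamma_n$, where $y^{(d)}$ denotes the part of $y$ of
degree $d$. By uniqueness, the operation takes values in $K_j$ if and only
if $y_n\in K_{j-ni}(k_0)$ for all $n$. Likewise it has bounded degree if
and only if almost all the $y_n$ vanish. So for $i\geq1$ the module of
operations of bounded degree is
\[
  K_*(k_0)\,\gamma_0\ \oplus\ K_*(k_0)\,\gamma_1\ \oplus\
  \bigoplus_{n\geq2}A_i\,\gamma_n ,
\]
which is the form of the result stated in \cite{Vial}.

\begin{remark}[Products]
The algebra structure can be read off from the formulas. Symbols have
square zero in the commutative ring $S$ of Proposition \ref{exist}, by
\eqref{overlap}. Hence, if $y$ is $m$-admissible, $y'$ is $n$-admissible
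and at least one of them lies in $A_i$,
\[
  (y\gamma_m)(y'\gamma_n)=\binom{m+n}{n}\,yy'\,\gamma_{m+n}.
\]
Apart from graded commutativity, the only other rule needed is
$\gamma_1^2=\eps^i\gamma_1+(1+(-1)^i)\gamma_2$. It follows by expanding
$(s_1+\dots+s_l)^2$ and using $s_r^2=\eps^is_r$.
\end{remark}

\begin{remark}[Other coefficients]
The primality of $p$ was used only to read off $A_i$, so Theorem \ref{all}
holds modulo any positive integer.

It also holds for the operations $\KM_i\to\KM_*$ on integral Milnor
$K$-theory that commute with specialization maps, the case considered in
\cite[Section 3.4]{Vial}. These maps are the ring homomorphisms
$\{\pi^e w\}\mapsto\{\bar w\}$, where $\pi$ is a uniformizer and $w$ is a
unit for a discrete valuation trivial on $k_0$. They fix $\KM_*(k_0)$ and
send symbols to symbols, so they commute with every sum
$\sum y_n\gamma_n$. The map $\lambda$ is the composite of the
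specializations with uniformizers $1/X_1,\dots,1/X_m$. Thus, if $\varphi$
commutes with specialization maps and
$\psi(a)=\varphi(s_1+\dots+s_n)$, then \eqref{main} holds with $X_j$ in
place of $X_j^p$. The rest of the proof is unchanged.
\end{remark}

\end{document}
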